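\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem*{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cat}{\mathrm{CAT}(0)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[The Tits alternative for $\cat$ spaces with tame boundary]
{The Tits alternative for $\cat$ spaces\\ with tame boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a $\cat$ space of bounded geometry, and $G$ a finitely
generated group acting on $X$ by isometries. We call $\xi\in\partial X$
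tame if the Tits geodesics that leave $\xi$ in a prescribed direction of
the transverse space begin in a set of zero entropy. We show that if
the set of points that are not tame is countable, or merely null for the
hitting measure of a random walk on $G$, then $G$ fixes a point in
$\partial X$, preserves a flat, or contains a nonabelian free group.
The action need not be proper or cocompact, and the rank of $X$ is
arbitrary. The Tits alternative follows for all subgroups of a group
acting geometrically on a space with only countably many non-tame
points. The proof combines an invariance principle for random walks
with Helly's theorem and a variational argument in the Tits cone.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a proper $\cat$ space, and $G$ a group acting on $X$ by
isometries. If $G$ is amenable, then a theorem of S.~Adams and
W.~Ballmann \cite{AB} says that $G$ fixes a point in the boundary at
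infinity $\partial X$ or preserves a flat, that is, a convex subset
isometric to $\R^k$ with $k\ge0$. In view of the theorem of J.~Tits on
linear groups \cite{Tits}, one may ask whether amenability can be
replaced by the absence of nonabelian free subgroups. For subgroups of a
group acting geometrically (properly and cocompactly) on $X$, this is the
question of the Tits alternative for $\cat$ groups; see \cite{Bestvina}.

The answer is known in several cases. Free subgroups arise from rank one
isometries, and from the duality condition on manifolds
\cite{Ballmann,BE}. Cube complexes were treated by M.~Sageev and D.~Wise
\cite{SW}, closed real analytic $4$-manifolds by X.~Xie \cite{Xie}, and
$2$-dimensional complexes by D.~Osajda and P.~Przytycki \cite{OP}.
R.~Ji and Y.~Wu \cite{JW} proved the alternative for proper actions on
visibility spaces with bounded packing. Recently J.~Hou, H.~Izeki,
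R.~Ji, A.~Karlsson and Y.~Wu \cite{HIJKW} used random walks to show that
torsion subgroups of $\cat$ groups are finite. They also found fixed
points for finitely generated torsion groups acting on geodesically
complete spaces of bounded geometry that are visibility spaces or have
compact Tits boundary. The rank rigidity theorem of N.~Cavallucci,
A.~Lytchak and S.~Stadler \cite{CLS1,CLS2} concerns the cocompact group
itself, and does not address its subgroups.

In this paper we assume only a local condition on the Tits boundary.
Every $\xi\in\partial X$ has a transverse space $X_\xi$, and every Tits
geodesic starting from $\xi$ has a \emph{trace}, which is either a point
of $\partial X_\xi$ or the symbol $*$. We call $\xi$ \emph{tame} if, for
each trace, the geodesics with that trace all begin in one set of zero
entropy, and \emph{wild} otherwise. (See \S\ref{sec:prelim} for the
precise definitions.)

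\begin{Main}\label{thm:A}
Let $X$ be a complete $\cat$ space of bounded geometry, and $G$ a
finitely generated group acting on $X$ by isometries. Suppose that $G$
fixes no point in $\partial X$ and preserves no flat. Let $\nu$ be the
hitting measure on $\partial X$ of a symmetric, finitely supported
probability measure whose support generates $G$. If the set of wild
points is $\nu$-null, in particular if it is countable, then $G$
contains a free group of rank two.
\end{Main}

Here \emph{bounded geometry} means that, for all $R>r>0$, the
$r$-separated subsets of balls of radius $R$ have uniformly bounded
cardinality. The hitting measure exists because the rate of escape is
positive by a theorem of Izeki \cite{Izeki}, so that the walk converges
to $\partial X$ by a theorem of Karlsson and G.~Margulis \cite{KM}.
We do not assume that $X$ is geodesically complete or polyhedral, or
that the action is proper. For geometric actions we obtain the
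following.

\begin{Main}\label{thm:B}
Let $\Gamma$ act geometrically on a proper $\cat$ space $X$ whose
boundary has at most countably many wild points. Then every subgroup of
$\Gamma$ is virtually abelian or contains a free group of rank two.
\end{Main}

There are two simple reasons for a point to be tame, and they may be
mixed.

\begin{Cor}
The hypotheses on wild points in Theorems \ref{thm:A} and \ref{thm:B}
hold if all but countably many $\xi\in\partial X$ satisfy one of the
following conditions.

$(1)$ Some Tits ball about $\xi$ is separable.

$(2)$ There is a line ending at $\xi$ such that every Tits geodesic
starting from $\xi$ begins in the boundary of the parallel set of that
line.
\end{Cor}

Condition $(1)$ holds everywhere for visibility spaces and for spaces
with compact Tits boundary, which are the classes considered in
\cite{JW,HIJKW}, and for spaces with isolated flats \cite{HK}.
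Condition $(2)$ holds everywhere for symmetric spaces and Euclidean
buildings, and passes to products.

We do not prove the Tits alternative for all $\cat$ groups. We do not
know whether the wild points of a cocompact space can carry a hitting
measure. Theorem \ref{thm:A} and \S\ref{sec:B} show that this is the only
possible source of a counterexample.

The proof of Theorem \ref{thm:A} goes as follows. Fix a typical pair
$\xi,\eta$ of limit points of the walk. If $G$ has no free subgroup, then
ping-pong fails on every closed invariant subset of $\partial X$. It
follows that a point between $\xi$ and $\eta$ can be moved towards
$\eta$, by any small amount, by a limit of elements of $G$. Tameness
implies that the relevant geodesics from $\xi$ to $\eta$ have initial
parts that do not depend on $\eta$, and final parts that do not depend
on $\xi$; we call this the sharing theorem. Together with Helly's
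theorem, it forces the move of a suitable extremal point to be almost
orthogonal to all the directions used to define extremality. We perturb
the extremal problem to include the new direction and repeat. This
produces more almost orthogonal directions than the dimension of the
Tits cone allows.

Section \ref{sec:prelim} collects definitions and known facts, and
\S\ref{sec:pingpong} contains the ping-pong criterion. In
\S\ref{sec:limit} we state the sharing theorem and draw its consequences.
We prove Theorem \ref{thm:A} in \S\ref{sec:A}, assuming the sharing
theorem, whose proof is given in \S\ref{sec:sharing}. Theorem \ref{thm:B}
is proved in \S\ref{sec:B}.

\section{Tits cones, transverse spaces and random walks}
\label{sec:prelim}

Let $X$ be a complete $\cat$ space of bounded geometry. It is proper.
Fix $o\in X$. We denote by $c_{x,\zeta}$ the ray from $x$ to
$\zeta\in\partial X$, put $c_\zeta=c_{o,\zeta}$, and write $b_\zeta$ for
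the Busemann function with $b_\zeta(o)=0$. Our general reference is
\cite{BH}.

\subsection{The Tits cone}
Let $CX$ be the Euclidean cone over $\partial X$ with the angular metric
$\angle$. It is a complete $\cat$ space, and we identify $\partial X$
with its unit sphere. Put $\ip VW=|V||W|\cos\angle(V,W)$. Then
\begin{equation}\label{eq:slope}
 \lim_{t\to\infty}b_\zeta(c_{\zeta'}(t))/t=-\ip\zeta{\zeta'}
 \qquad(\zeta,\zeta'\in\partial X).
\end{equation}
Unless we say otherwise, topological notions in $\partial X$ and $CX$
refer to the cone topology of $\partial X$. Thus bounded closed subsets
of $CX$ are compact, and $\ip\cdot\cdot$ is upper semicontinuous.

In any $\cat$ Euclidean cone, $\ip\cdot W$ is concave, and
$|\cdot|^2/2$ has second derivative $1$ along unit speed geodesics. The
\emph{mean} of $V_1,\dots,V_k$ is defined inductively as the point at
fraction $1/k$ of the geodesic from the mean of $V_2,\dots,V_k$ to $V_1$.
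The value of a concave function at the mean is at least the average of
its values at the $V_i$.

Bounded geometry bounds the dimension of flats in ultralimits of $X$.
Hence the asymptotic cones of $X$, and therefore $CX$, have geometric
dimension at most some integer $m\ge1$ \cite[Theorem 7.1]{Kleiner}. We
use the following form of Helly's theorem \cite{Kleiner,Ivanov}: in a
$\cat$ space of geometric dimension at most $m$, finitely many convex
sets have a common point as soon as any $m+1$ of them do. The same then
holds for arbitrary families of compact convex subsets of $CX$.

\subsection{Tame points}
For $\xi\in\partial X$ put
$d_\xi(x,x')=\inf_{s,t\ge0}d(c_{x,\xi}(s),c_{x',\xi}(t))$. This is a
pseudometric. The completion $X_\xi$ of the associated metric space is
the \emph{transverse space}. It is a $\cat$ space of bounded geometry,
with bounds independent of $\xi$, and the natural map
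$\pi_\xi\colon X\to X_\xi$ is $1$-Lipschitz; see \cite[\S2.1]{Leeb} and
\cite[\S4]{Caprace}.

\begin{Definition}
$(1)$ Let $\gamma$ be a nontrivial unit speed geodesic in
$(\partial X,\angle)$ starting from $\xi$. Suppose that there is
$\sigma\in\partial X_\xi$ such that, for all large integers $j$,
$\pi_\xi(c_{\gamma(1/j)}(s))\to\sigma$ as $s\to\infty$. Then $\sigma$ is
the \emph{trace} of $\gamma$. Otherwise the trace is $*$.

$(2)$ A set $\Lambda\subset\partial X$ is \emph{$r$-small} if, for all
large $t$, the set $\{c_\zeta(t):\zeta\in\Lambda\}$ is covered by at most
$e^{rt}$ closed balls of radius $rt$. A set has \emph{zero entropy} if,
for every $r>0$, it is covered by countably many $r$-small sets.

$(3)$ A point $\xi$ is \emph{tame} if, for every
$\sigma\in\partial X_\xi\cup\{*\}$, there is a set of zero entropy that
contains a nontrivial initial segment of each geodesic from $\xi$ with
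trace $\sigma$.
\end{Definition}

Traces, zero entropy and tameness do not depend on $o$. The closure of
an $r$-small set is $r$-small, so every set of zero entropy lies in a
Borel set of zero entropy. If $X'\subset X$ is closed and convex and
$\xi\in\partial X'$, then $X'_\xi$ is a closed convex subset of $X_\xi$.
Hence $\xi$ is tame for $X'$ whenever it is tame for $X$.

\begin{proof}[Proof of the Corollary]
An angular ball of radius $r$ is $r$-small. So sets that are separable
in the angular metric have zero entropy, and $(1)$ implies tameness.
In case $(2)$, write the parallel set as $\R\times X'$. Then $\pi_\xi$
embeds $X'$ isometrically. Every geodesic from $\xi$ begins along a
meridian of the suspension $\partial(\R\times X')$, and its trace is the
point where that meridian meets $\partial X'$. Thus all geodesics with a
given trace begin in a single meridian.
\end{proof}

\subsection{Random walks}
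From now until the end of \S\ref{sec:sharing}, $G$ acts on $X$ without a
fixed point in $\partial X$ or an invariant flat, and $\mu$ is a
symmetric probability measure on $G$ with finite generating support.
Let $(g_n)_{n\in\Z}$ be the coordinates of
$(\Omega,\PP)=(\supp\mu,\mu)^{\Z}$, and $T$ the shift. Put $W_0=1$,
$W_n=W_{n-1}g_n$ for $n\in\Z$, and $x_n=W_no$. We call $(g_n)_{n\le0}$
the \emph{past} and $(g_n)_{n\ge1}$ the \emph{future}.

By \cite[Theorem A]{Izeki}, an action on a proper $\cat$ space with no
fixed point at infinity and with zero rate of escape preserves a flat.
So $l=\lim d(o,x_n)/|n|$ is positive. By \cite{KM}, there are random
points $\xi^\pm\in\partial X$ such that almost surely
\[
 d\bigl(x_{\pm n},c_{\xi^\pm}(ln)\bigr)=o(n)\qquad(n\to+\infty).
\]
The point $\xi^-$ depends on the past and $\xi^+$ on the future. Both
have law $\nu$, and $\xi^\pm\circ T=g_1^{-1}\xi^\pm$. The set
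$L=\supp\nu$ is $G$-invariant.

\begin{Lemma}\label{lem:walk}
$(1)$ Almost surely, $\angle(\xi^-,\xi^+)=\pi$, and
$d_{\xi^-}(o,x_n)=o(n)$ as $n\to+\infty$. In particular, $\nu$ has no
atoms.

$(2)$ Almost surely, the $G$-orbit of $(\xi^-,\xi^+)$ is dense in
$L\times L$.

$(3)$ For all $\xi_1,\xi_2\in L$ there are $h_i\in G$ with
$h_io\to\xi_1$ and $h_i^{-1}o\to\xi_2$.
\end{Lemma}

\begin{proof}
$(1)$ The sequence $b_{\xi^-}(x_n)$ has bounded stationary increments,
and equals $ln+o(|n|)$ as $n\to-\infty$. By the ergodic theorem, the same
holds as $n\to+\infty$. Now \eqref{eq:slope} gives the angle. For large
$n$, the projection of $x_n$ to the horoball $\{b_{\xi^-}\le0\}$ lies on
$c_{x_n,\xi^-}$. Its distance from $o$ is at most
$(d(o,x_n)^2-b_{\xi^-}(x_n)^2)^{1/2}=o(n)$.

$(2)$ By ergodicity of $T$, every nonempty open invariant subset of
$L\times L$ has full measure.

$(3)$ In $X\cup\partial X$, the pair $(W_{2n}o,W_{2n}^{-1}o)$ is
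asymptotically close in probability to
$(W_no,(g_{n+1}\cdots g_{2n})^{-1}o)$. Its law therefore tends to
$\nu\times\nu$.
\end{proof}

Define a function on $CX$ by
\[
 S(V)=\sup_{\zeta\in L}\bigl(-\ip V\zeta\bigr).
\]
It is $G$-invariant, convex, positively homogeneous and lower
semicontinuous. We shall work in the closed convex invariant cone
\[
 C=\{V\in CX:\ \ip VW\ge0\text{ whenever }S(W)\le0\},
\]
which contains $L$. Put $B=C\cap\partial X$.

\begin{Lemma}\label{lem:bounded}
The set $\{V\in C:S(V)\le1\}$ is compact.
\end{Lemma}

\begin{proof}
It suffices to show that $A=\{\zeta\in B:S(\zeta)\le0\}$ is empty.
Suppose not. Any two points of $A$ have nonnegative inner product. Hence
any $m+1$ of the compact convex sets
$\{V\in CX:|V|\le1,\ \ip V\zeta\ge1/(m+1)\}$, $\zeta\in A$, contain the
mean of the corresponding points $\zeta$. By Helly's theorem their
intersection is nonempty. It is invariant and does not contain $0$, so
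its point nearest to $0$ gives a fixed point in $\partial X$. This is a
contradiction.
\end{proof}

\section{A criterion for the existence of free subgroups}
\label{sec:pingpong}

The next lemma is the $\pi$-convergence property of P.~Papasoglu and
E.~Swenson \cite{PS}. We include a proof because our action need not be
proper.

\begin{Lemma}\label{lem:pi}
Suppose that $h_io\to\xi_1\in\partial X$ and
$h_i^{-1}o\to\xi_2\in\partial X$. If $\zeta_i\to\zeta$ and
$h_i\zeta_i\to\zeta'$ in $\partial X$, then
$\ip{\zeta'}{\xi_1}\ge-\ip\zeta{\xi_2}$.
\end{Lemma}

\begin{proof}
Fix $t>0$. Along $[o,h_i^{-1}o]$, the increment of the convex function
$b_{\zeta_i}$ over the first $t$ units is at most its increment over the
last $t$ units. Translating the latter by $h_i$ and passing to the limit
gives $b_\zeta(c_{\xi_2}(t))\le-b_{\zeta'}(c_{\xi_1}(t))$. Now apply
\eqref{eq:slope}.
\end{proof}

\begin{Proposition}\label{prop:gap}
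Suppose that $G$ contains no free group of rank two. Let
$Z\subset\partial X$ be closed and invariant, and let $0<\phi<\pi/2$.
Assume that every point of $L$ is within angle $\phi$ of a point of $Z$.
Then, for all $\xi,\eta\in L$, there is $\zeta\in Z$ with
$\angle(\xi,\zeta)\le\phi$ and $\angle(\zeta,\eta)\le\pi-\phi$.
\end{Proposition}

\begin{proof}
The pairs $(\xi,\eta)$ admitting such a $\zeta$ form a closed invariant
subset of $L\times L$. If it is a proper subset, it is null by Lemma
\ref{lem:walk}$(2)$. We can then choose $\xi_1,\dots,\xi_5\in L$ so that
the nonempty compact sets
\[
 A_i=\{\zeta\in Z:\angle(\zeta,\xi_i)\le\phi\}\ \subset\
 R_i=\{\zeta\in Z:\angle(\zeta,\xi_i)\le\pi-\phi\}
\]
satisfy $A_i\cap R_j=\emptyset$ for $i\ne j$. Take pairwise disjoint
compact neighborhoods $U_i$ of $A_i$ in $Z$ with $U_i\cap R_j=\emptyset$
for $i\ne j$. Lemmas \ref{lem:walk}$(3)$ and \ref{lem:pi} give $a\in G$
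with $aU_i\subset U_1$ for $i\ne2$ and $a^{-1}U_i\subset U_2$ for
$i\ne1$. Likewise there is $b\in G$ with $bU_i\subset U_3$ for $i\ne4$
and $b^{-1}U_i\subset U_4$ for $i\ne3$. Every nontrivial reduced word in
$a,b$ maps $U_5$ into $U_1\cup\dots\cup U_4$. So $a$ and $b$ generate a
free group of rank two, a contradiction.
\end{proof}

\section{Limit operators and a sharing theorem}\label{sec:limit}

\subsection{Limit operators}
Let $E$ be the closure of $G$ in $B^B$, the enveloping semigroup of
R.~Ellis \cite{Ellis}. Its use on $\cat$ boundaries goes back to
D.~Guralnik and Swenson \cite{GS}; see also \cite{CLS1,CLS2}. The
$E$-orbit of a finite tuple is the closure of its $G$-orbit. We extend
each $e\in E$ homogeneously to $C$. By semicontinuity,
\begin{equation}\label{eq:mono}
 |eV|=|V|,\qquad \ip{eV}{eW}\ge\ip VW,\qquad S(eV)\le S(V).
\end{equation}
In particular, $e$ is $1$-Lipschitz for the metric of $C$.

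Fix a pair $(\xi,\eta)$ with $\angle(\xi,\eta)=\pi$ whose orbit is dense
in $L\times L$. We have $\ip V\xi+\ip V\eta\le0$ on $C$, with equality
exactly on the parallel set of the line through $\xi$ and $\eta$. This
set splits as $\R\times Y$, where $Y$ is the cone of vectors orthogonal
to $\xi$ and $\eta$. We write its elements as $(c,y)$, so that
\[
 \xi=(1,0),\qquad\eta=(-1,0),\qquad
 \ip{(c,y)}{(c',y')}=cc'+\ip y{y'}.
\]
Note that $S(c,y)\ge|c|$.

The set $H=\{e\in E:e\xi=\xi,\ e\eta=\eta\}$ is a closed subsemigroup.
By \eqref{eq:mono}, each $h\in H$ preserves $Y$ and satisfies
$h(c,y)=(c,hy)$. Choose an idempotent $u$ in a minimal left ideal of $H$.
Then $uHu$ is a group with identity $u$ \cite{Ellis}. Put $Y_0=uY$. As
the fixed set of a homogeneous $1$-Lipschitz map, $Y_0$ is a complete
convex subcone of $Y$. Taking $h'=(uhu)^{-1}$, we see that
\begin{equation}\label{eq:inverse}
 \text{for every $h\in H$ there is $h'\in uHu$ with
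 $h'h=\mathrm{id}$ on $\R\times Y_0$.}
\end{equation}

Tameness is used only in the following theorem.

\begin{Theorem}[Sharing theorem]\label{thm:sharing}
Suppose that the set of wild points is $\nu$-null. For any unit vectors
$y_1,\dots,y_k\in Y_0$ there is $\tau>0$ with the following property:
for every $\eta'\in L$, some $e\in E$ sends $\eta$ to $\eta'$ and fixes
$\xi$ and all the $(1,\tau y_i)$.
\end{Theorem}

The pair $(\eta,\xi)$ also has a dense orbit, and has the same $H$, $u$
and $Y_0$. So the theorem also holds with $\xi$ and $\eta$ interchanged
and with $(-1,\tau y_i)$ in place of $(1,\tau y_i)$. We postpone the
proof to \S\ref{sec:sharing}, and assume for the rest of this section
that the set of wild points is $\nu$-null.

\subsection{Some consequences of the sharing theorem}
Put
\[
 D^-=\{p\in Y_0:S(1,p)\le1\},\qquad D^+=\{p\in Y_0:S(-1,p)\le1\},
\]
and $\Delta^-=\{1\}\times D^-$, $\Delta^+=\{-1\}\times D^+$. The sets
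$D^\pm$ are bounded, convex and metrically closed, and they contain $0$.

\begin{Lemma}\label{lem:fix}
$(1)$ Every $p\in Y_0$ has a positive multiple in $D^-\cap D^+$.

$(2)$ For every $\eta'\in L$, some $e\in E$ sends $\eta$ to $\eta'$ and
fixes $\Delta^-$ pointwise.

$(3)$ Every $e\in E$ agrees on $\Delta^-$ with an element of $E$ fixing
$\eta$.

$(4)$ If $e\in E$ fixes $\xi$, then there is $h\in uHu$ such that $he$
fixes $\Delta^-$ pointwise.

Statements $(2)$--$(4)$ also hold with $(\eta,\xi,\Delta^+)$ in place of
$(\xi,\eta,\Delta^-)$.
\end{Lemma}

\begin{proof}
$(1)$ With $e$ as in Theorem \ref{thm:sharing}, \eqref{eq:mono} gives
$\ip{(1,\tau y_i)}{\eta'}\ge\ip{(1,\tau y_i)}\eta=-1$. So
$\tau y_i\in D^-$. The argument for $D^+$ is symmetric.

$(2)$ Suppose that $e$ fixes $\xi$ and $(1,\tau p/|p|)$, where
$0\ne p\in D^-$. Then $V=e(1,p)$ satisfies $\ip V\xi\ge1$ and
$\ip V\eta\ge-S(V)\ge-1$. Hence $V=(1,p')$ for some $p'\in Y$. Moreover
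$|p'|=|p|$ and $\ip{p'}p\ge|p|^2$, so $p'=p$. Thus Theorem
\ref{thm:sharing} lets us fix any finite subset of $\Delta^-$, and
compactness of $E$ gives $(2)$.

$(3)$ For $g\in G$, choose $e_g$ as in $(2)$ with $e_g\eta=g^{-1}\eta$.
Then $ge_g$ fixes $\eta$ and agrees with $g$ on $\Delta^-$. Take a
cluster point of $ge_g$ along a net $g\to e$.

$(4)$ Since $\xi\in\Delta^-$, the element given by $(3)$ lies in $H$.
Apply \eqref{eq:inverse}.
\end{proof}

The next lemma moves a point of $\Delta^-$ towards $\eta$ in a controlled
way.

\begin{Lemma}\label{lem:move}
Suppose that $G$ contains no free group of rank two. For every $w\in D^-$
and $0<\delta<1$ there is $z\in Y_0$ such that
\[
 S(1-\delta,z)\le1,\qquad |z|^2=|w|^2+2\delta-\delta^2,
\]
and $\ip zp\ge\ip wp-\delta$ for all $p\in D^+$.
\end{Lemma}

\begin{proof}
Let $V=(1,w)$, let $Z$ be the orbit closure of $V/|V|$, and define $\phi$
by $\cos\phi=(1-\delta)/|V|$. Since $\angle(\xi,V)<\phi$ and $E\xi=L$,
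Proposition \ref{prop:gap} applies. It gives $e\in E$ with
$\ip{eV}\xi\ge1-\delta$ and $\ip{eV}\eta\ge-(1-\delta)$. Hence
$eV\in\{1-\delta\}\times Y$.

By Lemma \ref{lem:fix}$(3)$ we may assume that $e\eta=\eta$. By the
symmetric form of Lemma \ref{lem:fix}$(4)$, there is $h\in uHu$ such that
$he$ fixes $\Delta^+$ pointwise. Then $heV=(1-\delta,z)$ with $z\in Y_0$.
The three assertions are \eqref{eq:mono} for $he$, with $W=(-1,p)$.
\end{proof}

Conversely, Helly's theorem brings a point back to $\Delta^-$. It is
essential that the constant
\[
 \theta=\frac m{m+1}
\]
in the following lemma is less than $1$.

\begin{Lemma}\label{lem:fold}
Let $(c,y)\in\R\times Y_0$ satisfy $S(c,y)\le1$. Then there is
$y'\in D^-$ such that $\ip{y'}p\ge\ip yp-\theta(1-c)$ for all $p\in D^-$.
\end{Lemma}

\begin{proof}
Put $V_0=(c,y)$, and consider the compact convex set
\[
 K=\{V\in C:\ |V|\le|V_0|,\ \ip VW\ge\ip{V_0}W
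 \text{ for all }W\in\Delta^-\}.
\]
It is preserved by every element of $E$ that fixes $\Delta^-$ pointwise.
Let $V\in K$ and $\eta_0,\dots,\eta_m\in L$. Choose $e_i$ as in Lemma
\ref{lem:fix}$(2)$ with $e_i\eta=\eta_i$. Then
$\ip{e_iV}{\eta_i}\ge\ip V\eta$, and $\ip{e_iV}{\eta_j}\ge-S(V)$ for all
$j$. So the mean $\bar V\in K$ of the points $e_iV$ satisfies
$-\ip{\bar V}{\eta_j}\le(mS(V)-\ip V\eta)/(m+1)$ for all $j$. Helly's
theorem yields
\begin{equation}\label{eq:helly}
 \min_KS\le\frac{mS(V)-\ip V\eta}{m+1}\qquad(V\in K).
\end{equation}
Let $V_1$ minimize $S$ on $K$, and put $c_1=S(V_1)$. Applying
\eqref{eq:helly} to $V_0$ gives $c_1\le c+\theta(1-c)\le1$. Applying it
to $V_1$ gives $-\ip{V_1}\eta=c_1$.

By Lemmas \ref{lem:walk}$(3)$ and \ref{lem:pi}, there is $e\in E$ with
$\ip{eV}\xi\ge-\ip V\eta$ for all $V\in C$. In particular $e\xi=\xi$.
Take $h$ as in Lemma \ref{lem:fix}$(4)$, and put $V_2=heV_1\in K$. Then
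$uV_2=V_2$ and
\[
 \ip{V_2}\xi\ge c_1\ge S(V_2)\ge-\ip{V_2}\eta .
\]
Hence $V_2=(c_1,y')$ with $y'\in Y_0$. By convexity and homogeneity,
$S(1,y')\le S(c_1,y')+S(1-c_1,0)\le1$, so $y'\in D^-$. Finally,
$V_2\in K$ implies that $c_1+\ip{y'}p\ge c+\ip yp$ for all $p\in D^-$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

Countable sets are $\nu$-null by Lemma \ref{lem:walk}$(1)$. Assume that
the set of wild points is $\nu$-null and that $G$ contains no free group
of rank two. We derive a contradiction. In this section $d$ denotes the
metric of $Y$.

\subsection{An extremal problem}
For $p\in Y_0$ put $\|p\|=\inf\{s>0:p/s\in D^-\cap D^+\}$. This is finite
by Lemma \ref{lem:fix}$(1)$. If $R=\sup_{p\in D^-}|p|$, then
$|p|\le R\|p\|$. Let $\alpha=1/(8(m+1))$. We call a function
\begin{equation}\label{eq:F}
 F(y)=\tfrac12|y|^2-\tfrac12\sum_ia_i\,d(y,p_i)^2
\end{equation}
\emph{admissible} if the sum is finite, $a_i>0$, $p_i\in Y_0$, and
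$\sum a_i(1+\|p_i\|)<\alpha$. Up to an additive constant,
\begin{equation}\label{eq:F2}
 F(y)=\tfrac\lambda2|y|^2+\sum_ia_i\ip y{p_i},\qquad
 \lambda=1-\sum_ia_i\in[\tfrac78,1].
\end{equation}
Thus $F$ is $2R$-Lipschitz on $D^-$.

An admissible function attains its maximum on $D^-$. Indeed, the set
\[
 \{V\in C:S(V)\le1\le\ip V\xi\}=\{(1,y):y\in Y,\ S(1,y)\le1\}
\]
is compact, and \eqref{eq:F2} is upper semicontinuous on it. If $(1,y)$
is a maximum point, then $uy\in D^-$ and $F(uy)\ge F(y)$ by
\eqref{eq:mono}.

\begin{Lemma}\label{lem:max}
Let $w$ be a maximum point on $D^-$ of an admissible function $F$.

$(1)$ If $(c,y)\in\R\times Y_0$ and $S(c,y)\le1$, then
\[
 F(y)\le F(w)+(1-c)+\tfrac12d(y,w)^2.
\]

$(2)$ There are $z\in Y_0$ and $\delta>0$, with $t=d(w,z)$ positive and
arbitrarily small, such that
\begin{itemize}
\item[(a)] $S(1-\delta,z)\le1$ and $\delta\le(m+1)t^2$;
\item[(b)] $F'(z)\ge F'(w)$ for every admissible $F'$;
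\item[(c)] $d(z,p)^2\le d(w,p)^2+2(m+1)(1+\|p\|)t^2$ for every
$p\in Y_0$.
\end{itemize}
\end{Lemma}

\begin{proof}
$(1)$ Take $y'$ as in Lemma \ref{lem:fold}. Using that lemma with $p=w$,
we get
\[
 \tfrac12|y'|^2\ge\ip{y'}w-\tfrac12|w|^2
 \ge\tfrac12|y|^2-\tfrac12d(y,w)^2-\theta(1-c).
\]
Also $\ip{y'}{p_i}\ge\ip y{p_i}-(1-c)\|p_i\|$. Since $F(y')\le F(w)$,
\eqref{eq:F2} gives
\begin{equation}\label{eq:upper}
 F(y)\le F(w)+(\lambda\theta+\alpha)(1-c)+\tfrac12d(y,w)^2 .
\end{equation}
As $\lambda\theta+\alpha<1$, this proves $(1)$.

$(2)$ Let $0<\delta\le1/(4(m+1))$, and take $z$ as in Lemma
\ref{lem:move}. Then $\ip zp\ge\ip wp-\delta\|p\|$ for all $p\in Y_0$.
Hence
\begin{equation}\label{eq:dist}
 d(z,p)^2\le d(w,p)^2+2\delta(1+\|p\|).
\end{equation}
Taking $p=w$ shows that $t\to0$ as $\delta\to0$. If $F'$ is admissible,
with coefficient $\lambda'$ in \eqref{eq:F2}, then
\[
 F'(z)-F'(w)\ge\lambda'(\delta-\tfrac12\delta^2)-\alpha\delta\ge0,
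\]
which is (b). We compare this inequality for $F'=F$ with
\eqref{eq:upper} for $(c,y)=(1-\delta,z)$, and obtain
\[
 \frac{t^2}2\ge\delta\Bigl(\frac\lambda{m+1}-2\alpha-\frac\delta2\Bigr)
 \ge\frac\delta{2(m+1)} .
\]
This gives (a) and $t>0$. Now (c) follows from \eqref{eq:dist}.
\end{proof}

\subsection{Construction of almost orthogonal directions}
We perturb the extremal problem finitely many times, in the manner of the
variational principle of J.~Borwein and D.~Preiss \cite{BP}. Put
\[
 k=16(m+1)^2,\qquad\varepsilon=1/k,\qquad M=2m+4R+5 .
\]
Let $F_0=|\cdot|^2/2$, with maximum point $w_0$ on $D^-$. Let
$1\le j\le k$, and suppose that an admissible $F_{j-1}$ and a maximum
point $w_{j-1}$ have been chosen. Apply Lemma \ref{lem:max}$(2)$ to get
$z_j$ and $\delta_j$, with $t_j=d(w_{j-1},z_j)\le\varepsilon$ so small
that, for all $i<j$,
\begin{equation}\label{eq:choice}
 Mt_j\le\tfrac12\varepsilon a_it_i,\qquad
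 (m+1)(1+\|z_i\|)t_j\le\varepsilon t_i .
\end{equation}
Then choose $b_j>0$, and afterwards $a_j>0$, so that
\[
 F_j'=F_{j-1}-\tfrac12b_j\,d(\cdot,w_{j-1})^2,\qquad
 F_j=F_j'-\tfrac12a_j\,d(\cdot,z_j)^2
\]
are admissible and $a_j\le b_jt_j^2/k^2$. Let $w_j$ be a maximum point of
$F_j$ on $D^-$. From $F_j(w_j)\ge F_j(w_{j-1})$ we get
$b_jd(w_j,w_{j-1})^2\le a_jt_j^2$, so $d(w_j,w_{j-1})\le t_j^2/k$.

Put $w=w_k$ and $r_j=d(w,z_j)$. Since the $t_j$ decrease,
\begin{equation}\label{eq:close}
 d(w,w_{j-1})\le t_j^2,\qquad \tfrac12t_j\le r_j\le2t_j .
\end{equation}
Let $T_w$ be the tangent cone of $Y_0$ at $w$, a $\cat$ cone of dimension
at most $m$. Let $v_j\in T_w$ be the unit vector pointing to $z_j$.

\begin{Lemma}\label{lem:orth}
$(1)$ We have $\ip{v_i}{v_j}\ge-6\varepsilon$ for all $i,j$.

$(2)$ If $v$ lies in the convex hull of $v_{j+1},\dots,v_k$, then
$\ip{v_j}v\le\varepsilon$.
\end{Lemma}

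\begin{proof}
$(1)$ Let $i<j$. Triangle comparison, Lemma \ref{lem:max}$(2)$(c),
\eqref{eq:choice} and \eqref{eq:close} give
\[
 r_i^2+r_j^2-2r_ir_j\ip{v_i}{v_j}\le d(z_i,z_j)^2
 \le(r_i+t_j^2)^2+2\varepsilon t_it_j .
\]
Since $r_j^2\ge t_j^4$, we obtain
$\ip{v_i}{v_j}\ge-2t_j-4\varepsilon\ge-6\varepsilon$.

$(2)$ We have the identity
$\frac12|y|^2=|w|^2+d(y,w)^2-\frac12d(y,2w)^2$. By the first variation
formula, the differential of \eqref{eq:F} at $w$ is therefore
\[
 dF(v)=\ip{\log_w(2w)}v+\sum_ia_i\ip{\log_wp_i}v .
\]
It is a continuous concave function on $T_w$.

Let $i>j$. By Lemma \ref{lem:max}$(2)$(b) and \eqref{eq:close},
\[
 F_j'(z_i)\ge F_j'(w_{i-1})\ge F_j'(w)-2Rt_i^2 .
\]
On the other hand, $F_j'$ is the sum of $|\cdot|^2/2$ and a concave
function, so $F_j'(z_i)\le F_j'(w)+r_i\,dF_j'(v_i)+r_i^2/2$. Hence
$dF_j'(v_i)\ge-(4R+1)t_i$. By concavity,
\begin{equation}\label{eq:lower}
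 dF_j'(v)\ge-(4R+1)t_{j+1}.
\end{equation}

Next consider the convex set $\{V\in\R\times Y_0:S(V)\le1\}$. Its tangent
cone at $(1,w)$ is a convex subcone of $\R\times T_w$. By Lemma
\ref{lem:max}$(1)$, each vector $(-s,v')$ of this subcone satisfies
$dF_k(v')\le s$. The subcone contains the vectors $(-\delta_i/r_i,v_i)$,
and $\delta_i/r_i\le2(m+1)t_i$. By convexity it contains a vector
$(-s,v)$ with $s\le2(m+1)t_{j+1}$. Thus
\begin{equation}\label{eq:upper2}
 dF_k(v)\le2(m+1)t_{j+1}.
\end{equation}

Finally,
\[
 dF_k(v)-dF_j'(v)=a_jr_j\ip{v_j}v+
 \sum_{i>j}\bigl(b_i\ip{\log_ww_{i-1}}v+a_ir_i\ip{v_i}v\bigr).
\]
Since $|v|\le1$ and $\sum(a_i+b_i)<1$, the last sum has absolute value at
most $2t_{j+1}$. Together with \eqref{eq:lower}, \eqref{eq:upper2} and
\eqref{eq:choice}, this gives
$a_jr_j\ip{v_j}v\le Mt_{j+1}\le\varepsilon a_jr_j$.
\end{proof}

We can now finish the proof of Theorem \ref{thm:A}. Let $\bar v_j$ be the
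mean of $v_j,\dots,v_k$. For $j<k$, Lemma \ref{lem:orth}$(2)$ gives
\begin{align*}
 (k-j+1)^2|\bar v_j|^2
 &=(k-j)^2|\bar v_{j+1}|^2+1+2(k-j)\ip{v_j}{\bar v_{j+1}}\\
 &\le(k-j)^2|\bar v_{j+1}|^2+1+2(k-j)\varepsilon .
\end{align*}
Summing, we get $|\bar v_1|^2\le1/k+\varepsilon=2\varepsilon$.

By Lemma \ref{lem:orth}$(1)$, any $m+1$ of the convex sets
\[
 \{v\in T_w:\ |v|\le1,\ \ip v{v_j}\ge\tfrac1{m+1}-6\varepsilon\}
 \qquad(1\le j\le k)
\]
contain the mean of the corresponding $v_j$. By Helly's theorem they
have a common point $v_*$. As $\ip{v_*}\cdot$ is concave,
\[
 \frac{13}{16(m+1)}\le\frac1{m+1}-6\varepsilon
 \le\ip{v_*}{\bar v_1}\le\sqrt{2\varepsilon}=\frac{\sqrt2}{4(m+1)} .
\]
This contradiction proves Theorem \ref{thm:A}, assuming Theorem
\ref{thm:sharing}. \qed

\section{Proof of the sharing theorem}\label{sec:sharing}

\subsection{An invariance principle}
Let $(\hat\Omega,\PP,T)$ be an ergodic measure preserving extension of
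$(\Omega,\PP,T)$ on a standard probability space. Let $(K,\rho)$ be a
compact metric space on which $G$ acts by homeomorphisms. We call a
measurable map $q\colon\hat\Omega\to K$ \emph{stationary} if
$q\circ T=g_1^{-1}q$. The following lemma is a counting version of the
invariance principle of F.~Ledrappier \cite{Ledrappier} and of A.~Avila
and M.~Viana \cite{AV}.

\begin{Lemma}\label{lem:predict}
Let $q$ be stationary. Let $\mathcal F$ be a $\sigma$-algebra, possibly
on an enlargement of $\hat\Omega$, that contains the past and is
independent of the future. Suppose that, for every $\varepsilon>0$ and
all large $N$, there is a list $Q_N$ of at most $e^{\varepsilon N}$
$\mathcal F$-measurable points of $K$ such that
\[
 \limsup_{N\to\infty}\PP\Bigl(\min_{q'\in Q_N}\ \max_{0\le n<N}
 \rho(W_n^{-1}q,W_n^{-1}q')\le\varepsilon\Bigr)>0 .
\]
Then the future is independent of the pair formed by the past and $q$.
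\end{Lemma}

\begin{proof}
Let $f$ be a continuous function of a past and a point of $K$, with
$|f|\le1$, and let $g\in\supp\mu$. Put
\[
 A_N(q')=\frac1N\sum_{n=0}^{N-1}
 f\bigl((g_{n+i})_{i\le0},W_n^{-1}q'\bigr)
 \bigl(\mathbf 1_{\{g_{n+1}=g\}}-\mu(g)\bigr).
\]
By the ergodic theorem, $A_N(q)$ converges almost surely to
$a=\mathbb E A_1(q)$. If $q'$ is $\mathcal F$-measurable, the summands
are martingale differences bounded by $1$. Azuma's inequality then gives
$\PP(|A_N(q')|>2\sqrt\varepsilon)\le2e^{-2\varepsilon N}$. So, with
probability tending to $1$, we have $|A_N(q')|\le2\sqrt\varepsilon$ for
all $q'\in Q_N$. The hypothesis now implies
$|a|\le2\sqrt\varepsilon+\omega_f(\varepsilon)$, where $\omega_f$ is the
modulus of continuity of $f$ in its second variable. Hence $a=0$.

Thus $g_1$ is independent of $((g_i)_{i\le0},q)$. Applying $T^n$ shows
that $g_{n+1}$ is independent of $((g_i)_{i\le n},q)$ for every $n\ge0$,
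which proves the lemma.
\end{proof}

\subsection{Initial segments are independent of the future}

\begin{Proposition}\label{prop:indep}
Suppose that the set of wild points is $\nu$-null. Let
$\zeta_1,\dots,\zeta_k\colon\hat\Omega\to\partial X$ be stationary, with
$\angle(\xi^-,\zeta_i)=\pi/2$. Denote by $q_\psi\in(\partial X)^k$ the
tuple of points at distance $\psi$ from $\xi^-$ on the geodesics
$[\xi^-,\zeta_i]$. Then, for some $0<\psi\le1$, the future is independent
of $(\xi^-,q_\psi)$.
\end{Proposition}

\begin{proof}
\emph{Step 1: the traces.}
Let $\mathcal L$ be the compact metrizable space of $1$-Lipschitz
functions on $X$ modulo constants, with the topology of locally uniform
convergence. Let $\sigma_i$ be the trace of $[\xi^-,\zeta_i]$. Define
$\beta_i\in\mathcal L$ to be $b_{\sigma_i}\circ\pi_{\xi^-}$ if
$\sigma_i\ne*$, and $0$ otherwise. The function $d_\zeta(x,x')$ is Borel
in $(\zeta,x,x')$, and convergence to a point of $\partial X_\zeta$ is
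detected by normalized distance functions \cite[II.8.13]{BH}. So
$\beta=(\beta_1,\dots,\beta_k)$ is measurable. It is stationary, and
$(\xi^-,\beta)$ determines the traces.

We apply Lemma \ref{lem:predict} to $\beta$, with $\mathcal F$ generated
by the past. Choose greedily, from a fixed dense sequence in $X$, a
maximal subsequence that is $1$-separated for $d_{\xi^-}$. It depends
measurably on $\xi^-$. Since $X_{\xi^-}$ is geodesic and has bounded
geometry, there is a constant $\kappa$ such that at most
$e^{\kappa(s+1)}$ of its points lie within $d_{\xi^-}$-distance $s$ of
$o$. Fix $\varepsilon'>0$ with $k\kappa\varepsilon'<\varepsilon$. Let
$Q_N$ consist of the $k$-tuples each of whose entries is either $0$ or a
function $d_{\xi^-}(\cdot,x)$, where $x$ belongs to the subsequence and
$d_{\xi^-}(o,x)\le\varepsilon'N+2$. For large $N$ there are at most
$e^{\varepsilon N}$ such tuples.

Write $\bar x=\pi_{\xi^-}(x)$. If $\sigma_i\ne*$, one of these points $x$
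has $\bar x$ within distance $2$ of the point at time $\varepsilon'N$ on
the ray from $\bar o$ to $\sigma_i$. By Lemma \ref{lem:walk}$(1)$,
$\max_{0\le n<N}d(\bar o,\bar x_n)=o(N)$. By convexity of the metric, the
segment $[\bar x_n,\bar x]$ and the ray from $\bar x_n$ to $\sigma_i$ are
therefore $o(1)$-close on each bounded time interval, uniformly in
$0\le n<N$. By \cite[II.8.21]{BH}, the oscillation of
$d(\cdot,\bar x)-b_{\sigma_i}$ on a ball of any fixed radius about
$\bar x_n$ then tends to $0$, uniformly in $0\le n<N$. So the probability
in Lemma \ref{lem:predict} tends to $1$. We conclude that the
$\sigma$-algebra $\mathcal F_1$ generated by the past and $\beta$ is
independent of the future.

\emph{Step 2: the initial segments.}
Condition on $\mathcal F_1$. Then $\xi^-$ and the traces are fixed, and
almost surely $\xi^-$ is tame. So there is a Borel set $\Lambda$ of zero
entropy such that, conditionally almost surely, $q_{1/j}\in\Lambda^k$ for
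all large $j$. Hence we can fix $\psi=1/j$ with the following property:
on a set of fibers of $\mathcal F_1$ that is not null, the conditional
law of $q=q_\psi$ gives positive mass to $\Lambda^k$ for some Borel set
$\Lambda$ of zero entropy. Call these fibers \emph{good}.

Enlarge $\hat\Omega$ by points $q^{(1)},q^{(2)},\dots$ which, given
$\mathcal F_1$, have the conditional law of $q$ and are independent of
each other and of $\hat\Omega$. The $\sigma$-algebra $\mathcal F$
generated by $\mathcal F_1$ and these points is still independent of the
future.

Given $\varepsilon>0$, we choose a large number $A$ and then a small
$r>0$ with $2krA<\varepsilon$. Put $t=AN$, and let $Q_N$ consist of the
first $J=\lceil e^{2krt}\rceil$ points $q^{(j)}$. On a good fiber, some
product of $k$ closed $r$-small sets has positive conditional mass. For
large $t$, this product is a union of at most $e^{krt}$ disjoint Borel
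pieces, such that any $q,q'$ in the same piece satisfy
\begin{equation}\label{eq:near}
 d\bigl(c_{q_i}(t),c_{q_i'}(t)\bigr)\le2rt\qquad(1\le i\le k).
\end{equation}
Since $s(1-s)^J\le1/J$ on $[0,1]$, the conditional probability that $q$
lies in a piece containing no point of $Q_N$ is at most $e^{krt}/J$,
which tends to $0$. Consider the event that \eqref{eq:near} holds for
some $q'\in Q_N$. The lower limit of its conditional probability is
measurable, and positive on good fibers. By Fatou's lemma, the lower
limit of its probability is positive.

Let $d_0=\max_{g\in\supp\mu}d(o,go)$. If \eqref{eq:near} holds and
$0\le n<N$, then by convexity
\[
 d\bigl(c_{x_n,q_i}(s),c_{x_n,q_i'}(s)\bigr)\le(2r+2d_0/A)\,s
 \qquad(0\le s\le t).
\]
For $A$ large and $r$ small, this implies
$\rho(W_n^{-1}q,W_n^{-1}q')\le\varepsilon$. Lemma \ref{lem:predict}
completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharing}}
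Put $y=(y_1,\dots,y_k)$, and let
$\mathcal N=E(\xi,\eta,y)\subset L\times L\times B^k$. This closed
invariant set projects onto $L\times L$. Consider the probability
measures on $\Omega\times B^k$ that have marginal $\PP$ and are carried
by $\{(\omega,\zeta):(\xi^-(\omega),\xi^+(\omega),\zeta)\in\mathcal N\}$.
They form a convex set, which is nonempty by measurable selection and
compact by Lusin's theorem. It is preserved by the homeomorphism
$(\omega,\zeta)\mapsto(T\omega,g_1^{-1}\zeta)$, so it contains an
invariant measure. Since $\PP$ is ergodic, it contains an ergodic one.
This defines an extension $\hat\Omega$ on which $\zeta$ is stationary.

Almost surely, $(\xi^-,\xi^+,\zeta)=e(\xi,\eta,y)$ for some $e\in E$, and
$\angle(\xi^-,\xi^+)=\pi$. Being $1$-Lipschitz, $e$ maps $[\xi,y_i]$
isometrically onto $[\xi^-,\zeta_i]$. Take $\psi$ from Proposition
\ref{prop:indep}, and let $p_i=(\cos\psi,\sin\psi\cdot y_i)$ and
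$p=(p_1,\dots,p_k)$. Then $ep=q_\psi$. Hence $(\xi^-,\xi^+,q_\psi)$ lies
almost surely in the closed set $\mathcal N'=E(\xi,\eta,p)$. Since
$\xi^+$ is independent of $(\xi^-,q_\psi)$ and its law has support $L$,
the pair $(\xi^-,q_\psi)$ lies almost surely in
\[
 \mathcal M=\{(\xi',p'):\ (\xi',\eta',p')\in\mathcal N'
 \text{ for all }\eta'\in L\}.
\]
The set $\mathcal M$ is closed and $G$-invariant, hence $E$-invariant.

Fix a sample point at which all this holds and $(\xi^-,\xi^+)$ has a
dense orbit. Choose $e'\in E$ with $e'(\xi^-,\xi^+)=(\xi,\eta)$. Then
$e'e\in H$. By \eqref{eq:inverse}, there is $h'\in H$ with $h'e'ep=p$.
Therefore $(\xi,p)=h'e'(\xi^-,q_\psi)\in\mathcal M$. This is the
assertion of the theorem, with $\tau=\tan\psi$. \qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

We need two known facts about a group acting geometrically on a proper
$\cat$ space. First, the centralizer of a finite set $\Sigma$ acts
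geometrically on every nonempty set of the form
$\{x:d(x,sx)\le r_s\text{ for all }s\in\Sigma\}$. This is the argument of
K.~Ruane \cite{Ruane}: if $x$ lies in this set and $\gamma^{-1}x$ lies in
a fixed compact set, then the tuple $(\gamma^{-1}s\gamma)_{s\in\Sigma}$
has only finitely many possible values. Second, if the group is infinite,
it contains an element of infinite order \cite[Theorem 11]{Swenson}.

Let $G\le\Gamma$ contain no free group of rank two. Ascending chains of
virtually abelian subgroups of $\Gamma$ stabilize \cite[II.7.5]{BH}, so
we may assume that $G$ is finitely generated. Choose a subgroup
$A\cong\Z^k$ of $\Gamma$ that centralizes $G$, with $k\ge0$ maximal. Let
$\Gamma_1\supset G$ be the centralizer of $A$. By the flat torus theorem
\cite[II.7.1]{BH}, $\mathrm{Min}(A)=\R^k\times X'$. The group $\Gamma_1$
preserves this splitting and acts on $\R^k$ by translations. By the first
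fact, $\Gamma_1/A$ acts geometrically on $X'$.

We claim that $G$ fixes no point in $\partial X'$. Otherwise its
generators have bounded displacement along a ray in $X'$. By the two
facts, the centralizer of the image of $G$ in $\Gamma_1/A$ then contains
an element of infinite order. Lift it to $\gamma\in\Gamma_1$. For
$g\in G$, the commutator $[\gamma,g]$ lies in $A$ and acts trivially on
$\R^k$, so it is trivial. Thus $\langle A,\gamma\rangle\cong\Z^{k+1}$
centralizes $G$, contrary to the choice of $k$.

The space $X'$ is proper and cocompact, so it has bounded geometry. It is
isometric to a closed convex subset of $X$, so it has at most countably
many wild points. By Theorem \ref{thm:A}, $G$ preserves a flat
$F\subset X'$. Then the finitely generated group $G$ acts properly on the
Euclidean space $\R^k\times F$. By Bieberbach's theorem, it is virtually
abelian. \qed

\end{document}
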